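\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\title[Sharp concentration for Coulomb gases at every temperature]{Sharp concentration for Coulomb gases on compact manifolds at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $n$ particles on a compact Riemannian manifold that interact through the Green function, and the Wasserstein distance $W_p$ from their empirical measure to the volume measure. We determine, up to constant factors, the typical size of this distance and the logarithm of its upper tail. The result covers every dimension $d\ge2$ and every $p\in[1,\infty]$, and it is uniform in the temperature, from independent particles to arbitrarily cold gases. For $p=1$ we also find the exact constant in the exponent. This sharpens an inequality of García-Zelada. The proof compares a random subset of the particles with independent ones and iterates over scales, both above and below the Debye length.
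\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold without boundary, of dimension $d\ge2$, whose volume measure $\pi$ has mass one. Its Green function $G$ is determined by $-\Delta G(x,\cdot)=\delta_x-1$ and $\int G(x,\cdot)\,d\pi=0$. The Coulomb gas with $n$ particles at inverse temperature $\beta_n\ge0$ is the probability measure
\[
d\PP_n=\frac1{Z_n}\exp\Big(-\frac{\beta_n}{n^2}\sum_{i<j}G(x_i,x_j)\Big)\,d\pi^{\otimes n}.
\]
Let $i_n=\frac1n\sum_i\delta_{x_i}$. For $1\le p\le\infty$, let $W_p(i_n,\pi)$ be the least $L^p$ norm of the Riemannian distance under a coupling of $i_n$ and $\pi$. Following the approach of \cite{CHM,MM}, García-Zelada \cite[Theorem 1.1]{GZ} proved that
\begin{equation}\label{eq:GZ}
\PP_n(W_1(i_n,\pi)\ge r)\le\exp\Big(-\beta_n\frac{r^2}4+\one_{d=2}\frac{\beta_n}{8\pi}\frac{\log n}n+C\frac{\beta_n}{n^{2/d}}\Big).
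\end{equation}
We look for the optimal form of this inequality, for all $p$ and all $\beta_n$. The answer involves the microscopic inverse temperature $\beta$ and the truncated Debye length $\lambda$:
\[
L=n^{1/d},\qquad \beta=\beta_nn^{-1-2/d},\qquad \lambda=\max\{1,\min\{\beta^{-1/2},L\}\}.
\]
Put $t_0=1$ if $d\ge3$ and $t_0=\sqrt{1+\log\lambda}$ if $d=2$. The typical distance will be $r_p=t_0/L$ for $p<\infty$, and
\[
r_\infty=\frac1L\Big(1+\min\Big\{(\log n)^{\frac1d},\Big(\frac{\log n}\beta\Big)^{\frac1{d+2}}\Big\}+\one_{d=2}(\log\lambda)^{\frac34}\Big).
\]
The cost of a deviation of size $r\in(0,1]$ will be
\[
I_p(r)=r^2\min\big\{(\beta_n+n\ell^{-2})\,\ell^{\,d-2d/p}:\ r^{1/(1+d/p)}\le\ell\le1\big\}.
\]

\begin{theorem}[Sharp concentration at every temperature]\label{thm:main}
Let $1\le p\le\infty$. There are $c,C>0$, depending only on $M$ and $p$, such that for every $n\ge2$ and every $\beta_n\ge0$,
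\begin{equation}\label{eq:main}
e^{-CI_p(r)}\le\PP_n(W_p(i_n,\pi)\ge r)\le e^{-cI_p(r)}\qquad\text{whenever } Cr_p\le r\le c.
\end{equation}
The threshold $r_p$ is optimal:
\begin{equation}\label{eq:typical}
\PP_n(W_p(i_n,\pi)\le cr_p)\le Cn^{-c}.
\end{equation}
\end{theorem}

Let $p_*=2d/(d-2)\in(2,\infty]$. Then
\[
I_p(r)=(\beta_n+n)r^2\quad\text{if }p\le2,\qquad\qquad I_p(r)=\beta_nr^{\frac{d+2}{1+d/p}}+nr^{\frac d{1+d/p}}\quad\text{if }p\ge p_*.
\]
For $2<p<p_*$ there is a third regime, in which the cheapest deviation occupies a ball whose radius is the Debye length. On a surface, $W_p$ is of order $\sqrt{(1+\log\lambda)/n}$ for every finite $p$. As the temperature rises from $\beta=1$ to $\beta=0$, the order of $\sqrt n\,W_\infty$ grows from $(\log n)^{1/4}$ to $(\log n)^{1/2}$, stays there while $e^{-(\log n)^{2/3}}\le\beta\le1/\log n$, and then grows to $(\log n)^{3/4}$.

For $p=1$ we identify the constant as well. Let $\mathcal F$ be the set of $1$-Lipschitz functions of mean zero. Regarding $G$ as an operator on $L^2(\pi)$, put
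\[
v_n(f)=\langle f,(n+\beta_nG)^{-1}f\rangle,\qquad v_n=\sup_{f\in\mathcal F}v_n(f).
\]

\begin{theorem}[Exact constant for $W_1$]\label{thm:constant}
There is $C>0$, depending only on $M$, such that for all $n\ge2$, $\beta_n\ge0$ and $r\ge0$,
\begin{equation}\label{eq:half}
\PP_n(W_1(i_n,\pi)\ge Cr_1+r)\le e^{-\beta_nr^2/2}.
\end{equation}
For every sequence $\beta_n\ge0$ and every $r=r(n)$ with $r\to0$ and $r/r_1\to\infty$,
\begin{equation}\label{eq:mdp}
\log\PP_n(W_1(i_n,\pi)\ge r)\sim-\frac{r^2}{2v_n}.
\end{equation}
If $\beta_n/n\to\infty$ then $\beta_nv_n\to1$, so the constant $1/2$ in \eqref{eq:half} cannot be improved.
\end{theorem}

Thus the factor $1/4$ in \eqref{eq:GZ} becomes $1/2$, and the logarithm disappears on surfaces as soon as $\beta_n\ge cn^2$. We do not identify the constants for $p>1$, and we do not treat external potentials.

For independent points, the orders $r_p$ are those of the matching theorems of Ajtai, Komlós and Tusnády \cite{AKT}, Leighton and Shor \cite{LS} and Shor and Yukich \cite{SY}, and moderate deviations go back to Wu \cite{Wu}. For Coulomb gases in Euclidean space at intermediate temperature, Padilla-Garza \cite{PG} proved concentration in bounded Lipschitz distance around the thermal equilibrium measure. On manifolds, Steinerberger \cite{St} bounded $W_2$ in terms of the Green energy, with a logarithmic loss on surfaces; see also \cite{Gw}. The spherical ensemble, which is the gas on the round two-sphere at one special temperature, satisfies $\EE W_p\le Cn^{-1/2}$. This was shown for $p=2$ in \cite{BGM} and for all finite $p$ by García Arias \cite{GA}, building on \cite{BDG}. Local laws in Euclidean space were proved in \cite{BBNY,Le,AS}. Those of Armstrong and Serfaty \cite{AS} allow high temperatures and hold above a scale that is at least the Debye length. Below that length, Thoma \cite{Th} obtained upper bounds on the density.

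The proof has three ingredients. Section \ref{sec:independent} compares part of the gas with independent particles. Conditioning on the other particles, solving a mean-field problem and iterating over scales is the strategy of Bauerschmidt, Bourgade, Nikula and Yau \cite{BBNY}. We combine it with the expansion around a thermal equilibrium measure used in \cite{AS} and with the heat regularization of \cite{GZ}. We choose the free particles at random, which makes the mean-field density bounded wherever the other particles are. Section \ref{sec:transport} bounds $W_p$ by the electric field. It uses the marriage theorem in an adapted metric, an idea of Sodin and Tsirelson \cite{ST}. Section \ref{sec:scales} propagates bounds on the field from large scales to small ones. The upper bound in \eqref{eq:main} is proved in Section \ref{sec:upper}, and the remaining statements in Section \ref{sec:lower}.

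\section{Link to independent particles}\label{sec:independent}

From now on we multiply distances by $L$, so that $M$ has volume $n$. We write $|x-y|$ for the distance, $|S|$ for the volume of a set, and $\nu(f)=\int f\,d\nu$. Densities are identified with measures, so $1$ is the volume measure. The Green function $G$ and the heat semigroup $P_s$, with kernel $p_s$, are now those of the rescaled manifold. Then $\PP=\PP_n$ has density proportional to $\exp(-\beta\sum_{i<j}G(x_i,x_j))$. Put
\[
\mu=\sum_i\delta_{x_i},\qquad h=G\mu,\qquad \En(\nu)=\nu(G\nu)=\|\nabla G\nu\|_2^2,\qquad \W_p=L^{1+d/p}\,W_p(i_n,\pi).
\]
Thus $-\Delta h=\mu-1$, and $\W_p$ is the transport distance between the measures $\mu$ and $1$, both of mass $n$. The function
\[
J(t,R)=t^2R^d(\beta+R^{-2})
\]
measures the cost, in energy and entropy, of moving the particles of a ball of radius $R$ by a distance $t$.

Constants $c,C$ depend only on the original manifold and on $p$, and $a\asymp b$ means $ca\le b\le Ca$. By adjusting constants we may assume that $n$ is large, and by continuity that $\beta>0$. Note that $\lambda^{-2}\le\beta+L^{-2}$, and that $\beta\le\lambda^{-2}$ if $\lambda>1$. Fix $R_*=cL\le L/10$ such that normal coordinates on balls of radius $10R_*$ distort distances by a factor of at most $2$. The usual elliptic, Sobolev and Poincaré inequalities hold uniformly on these balls.

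The classical kernel estimates (see \cite[Chapter 4]{Au}, \cite[Chapter VI]{Ch} and \cite[Section 4]{GZ}) become, for $0<s\le1$ and $j\le2$,
\begin{gather*}
|\nabla_x\nabla_y^jG(x,y)|\le C|x-y|^{1-d-j},\qquad \|\nabla P_s\delta_x\|_1\le Cs^{-1/2},\qquad \int|x-y|^2p_1(x,y)\,dy\le C,\\
|G(x,y)|\le C|x-y|^{2-d},\qquad \En(P_s\delta_x)\le Cs^{1-d/2}\qquad\text{if }d\ge3,\\
G(x,y)=\frac1{2\pi}\log\frac L{|x-y|}+O(1),\qquad \En(P_1\delta_x)\le\frac{\log n}{4\pi}+C\qquad\text{if }d=2.
\end{gather*}
Since $G=\int_0^\infty(p_s-1/n)\,ds$, every signed measure $\nu$ and every set $S$ satisfy
\begin{equation}\label{eq:L1}
\int_S|\nabla G\nu|\le C|\nu|(M)+|S|^{1/2}\En(P_1\nu)^{1/2}.
\end{equation}

Let $F$ be a union of $k$ disjoint open balls of radius $R\in[1,R_*]$. We also allow $F=M$, with $k=1$ and $R=L$. Put $V=kR^d$ and $\psi=\operatorname{dist}(\cdot,F)^2/R^2$. Given the configuration, \emph{mark} each particle $x_i$ independently with probability $e^{-\psi(x_i)}$. Write $\mu=\mu_0+\mu_1$, where $\mu_1$ consists of the $N$ marked particles. All the particles in $F$ are marked. Let $\PP^0$ be the conditional law of the marked particles given $\mu_0$.

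A ball $B(x,R)$ is \emph{tame} if $\mu(B(x,R'))\le C_1R'^d$ for all $R'\ge R$. The constant $C_1$ depends only on $M$ and is taken large enough for Lemma \ref{lem:converse} and \eqref{eq:tame} below. If the $k$ balls are tame, then $\mu((1+\psi)e^{-\psi})\le2\mu(e^{-\psi/2})\le C_2V/2$ for a constant $C_2\ge1$. By Markov's inequality,
\begin{equation}\label{eq:light}
\LL=\{\mu_1(1+\psi)\le C_2V\}\quad\text{satisfies}\quad\PP(\LL\mid\mu)\ge\tfrac12\quad\text{when the balls are tame.}
\end{equation}

The error in our comparison will be $\Xi=V(\beta+R^{-2})\Lambda(k,R)$, where
\[
\Lambda(k,R)=\begin{cases}\min\{1,R/\lambda\}^{4/d}&\text{if }d\ge3,\\ t_0^2+\log_+(n/(kR^2))&\text{if }d=2,\ k\ge2,\\ \min\{t_0^2+\log(n/R^2),\,1+\log R\}&\text{if }d=2,\ k=1.\end{cases}
\]
In all cases $\beta V\le\Xi$. We regularize at time $s=\Lambda(k,R)$ if $d\ge3$ and $s=1$ if $d=2$. Relative entropy is denoted by $D$.

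\begin{proposition}[Comparison with independent particles]\label{prop:comparison}
Fix $\mu_0$ such that $1\le N\le C_2V$. There is a density $\rho$ of mass $N$, equal to $1$ if $F=M$, with the following properties.
\begin{enumerate}
\item[(a)] We have $\beta\rho\le C(\beta+R^{-2})$. On $F$ we have $\rho=e^{-\beta u}$, where $u$ is smooth, $\nabla(h-u)=\nabla G(\mu_1-\rho)$, and
\begin{equation}\label{eq:mf}
\Delta u=1-e^{-\beta u}.
\end{equation}
\item[(b)] $\one_\LL\,d\PP^0\le\exp\big(C\Xi-\frac\beta2\En(P_s(\mu_1-\rho))\big)\,d(\rho/N)^{\otimes N}$.
\item[(c)] Let $|g|\le1/2$ and $\rho(g)=0$. There is a law $Q$ on $M^N$ under which $\mu_1$ has mean $(1+g)\rho$, every $\mu_1(f)$ has variance at most $N\|f\|_\infty^2$, and
\[
D(Q\|\PP^0)\le C\Xi+\rho\big((1+g)\log(1+g)\big)+\tfrac\beta2\En(g\rho)-\log\PP^0(\LL).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The density.} Let $\rho$ minimize the strictly convex functional
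\[
\int\rho\log\rho+\tfrac\beta2\En(\rho)+\rho\big(\beta G\mu_0+(1+\beta)\psi\big)
\]
among densities of mass $N$. The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
\log\rho+\beta G(\rho+\mu_0)+(1+\beta)\psi=\text{constant}.
\end{equation}
As $G$ is bounded below, $\rho$ is bounded, and therefore continuous. Away from the atoms of $\mu_0$, where it vanishes, it satisfies $\Delta\log\rho=\beta(\rho-1)-(1+\beta)\Delta\psi$. The squared distance to a set is semiconcave, so $\Delta\psi\le CR^{-2}$ as a distribution. Since $\log\rho$ cannot be strictly subharmonic near a maximum, $\beta(\max\rho-1)\le C(1+\beta)R^{-2}$. Together with \eqref{eq:EL}, this gives (a).

\emph{A lower bound on the energy.} The density of $\PP^0$ at $(y_1,\dots,y_N)$ is proportional to $\exp(-\beta\sum_{i<j}G(y_i,y_j)-\mu_1(\psi+\beta G\mu_0))$. By \eqref{eq:EL},
\[
d\PP^0=\frac1Ze^{-\beta\Phi+\beta\mu_1(\psi)}d(\rho/N)^{\otimes N},\qquad \Phi=\sum_{i<j}G(y_i,y_j)-\mu_1(G\rho)+\tfrac12\En(\rho).
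\]
Now $\Phi$ is linear in the kernel, and $G=P_sGP_s+\int_0^{2s}p_v\,dv-2s/n$. The second kernel is nonnegative, so it contributes at least $-2sN\|\rho\|_\infty$. The third contributes $sN/n\ge0$. Hence
\begin{equation}\label{eq:onsager}
\beta\Phi\ge\tfrac\beta2\En(P_s(\mu_1-\rho))-A_0,\qquad A_0=\tfrac\beta2N\sup_x\En(P_s\delta_x)+2s\beta N\|\rho\|_\infty.
\end{equation}

\emph{Trial laws.} Write $\rho'=(1+g)\rho$ as a sum of densities $\rho_a$ with positive integer masses $N_a$. Let $Q$ be the law obtained by drawing $N_a$ points from each $\rho_a/N_a$, all independently, and permuting them at random. It has the required mean and variance. The multinomial formula and Stirling's bounds give
\[
Q\le\frac{N^N}{N!}\prod_a\frac{N_a!}{N_a^{N_a}}\ (\rho'/N)^{\otimes N}\le e^{S}(\rho'/N)^{\otimes N},
\]
with $S=\sum_a\log(e\sqrt{N_a})$ in general and $S=0$ if there is only one piece. Also $\EE_Q\Phi=\frac12\En(g\rho)-\frac12\sum_aN_a\En(\rho_a/N_a)$. Therefore
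\begin{equation}\label{eq:trial}
D(Q\|\PP^0)\le\log Z-A_0+T+\rho\big((1+g)\log(1+g)\big)+\tfrac\beta2\En(g\rho),
\end{equation}
where $T=A_0+S-\frac\beta2\sum_aN_a\En(\rho_a/N_a)-\beta\rho'(\psi)$. We claim that the pieces can be chosen so that $T\le C\Xi$.

If $d\ge3$, take one piece. Since $\beta s^{-d/2}\le\beta+R^{-2}$, we have $T\le A_0\le CNs(\beta+R^{-2})\le C\Xi$.

If $d=2$, then $A_0\le\frac{\beta N}{8\pi}\log n+C\Xi$, and we use two constructions. When $F$ is a single ball we may take one piece. From $\log(|x-y|/R)\le C+\psi(x)+\psi(y)$ we get
\[
\tfrac\beta2N\En(\rho'/N)\ge\frac{\beta N}{8\pi}\log\frac n{R^2}-C\beta N-\frac\beta{2\pi}\rho'(\psi).
\]
This proves the claim when $\Lambda=1+\log R$. Otherwise, take a surjection $\Gamma:[0,1]\to M$ with $|\Gamma(v)-\Gamma(v')|^2\le Cn|v-v'|$, for instance a Peano curve composed with an exponential map. Lift $\rho'$ to $[0,1]$ by $x\mapsto\min\Gamma^{-1}(x)$. Cut $[0,1]$ into intervals of mass $m=\lceil\lambda^2\rceil$, except for the last one, which may be lighter. If their lengths are $l_a$, the corresponding pieces satisfy $\En(\rho_a/N_a)\ge-\frac1{4\pi}\log l_a-C$. By concavity, $\sum N_a\log l_a\le\sum N_a\log(N_a/N)\le N\log(m/N)$. Thus
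\[
T\le C\Xi+\Big(\frac Nm+1\Big)\log(e\sqrt m)+\frac{\beta N}{8\pi}\log\frac{nm}N\le C\Xi,
\]
where we used $1/m\le\beta+R^{-2}$, $1\le VR^{-2}$ and $N\log(V/N)\le V$. The claim is proved.

\emph{Conclusion.} Taking $g=0$ in \eqref{eq:trial} gives $\log Z\ge A_0-C\Xi$. On $\LL$ we have $\beta\mu_1(\psi)\le C\Xi$, so \eqref{eq:onsager} yields (b). It also yields $Z\,\PP^0(\LL)\le e^{A_0+C\Xi}$, and inserting this into \eqref{eq:trial} gives (c).
\end{proof}

\begin{corollary}[Global bounds]\label{cor:global}
We have
\begin{equation}\label{eq:global}
d\PP\le\exp\big(CJ(t_0,L)-\tfrac\beta2\En(P_1\mu)\big)\,d\pi^{\otimes n},
\end{equation}
and $\PP(\int_M|\nabla h|\ge nt)\le e^{-cJ(t,L)}$ for all $t\ge Ct_0$.
\end{corollary}

\begin{proof}
The first assertion is (b) for $F=M$. If $\beta L^2\ge1$, the second follows from it and \eqref{eq:L1}. If $\beta L^2\le1$, then $\lambda=L$. Under $\pi^{\otimes n}$, separating the particles within distance $1$ of $x$ from the others gives
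\[
\EE|\nabla h(x)|\le C+\Big(\int_{|x-y|>1}|\nabla_xG(x,y)|^2dy\Big)^{1/2}\le Ct_0.
\]
Moving one particle changes $\int|\nabla h|$ by at most $CL$. We conclude by the bounded differences inequality and \eqref{eq:global}.
\end{proof}

We next explain how bounds on the field $\nabla h$ translate into bounds on $\W_p$.

\section{Field-distance comparison}\label{sec:transport}

Put $e(x,t)=t^{-d}\int_{B(x,t)}|\nabla h|$.

\begin{proposition}[Comparison between distance and field]\label{prop:transport}
Let $A\ge1$, $0<t_1\le L$ and $S_t=\{x:e(x,t)>At\}$. For $p<\infty$,
\[
\W_p^p\le C_A\Big(nt_1^p+\sum_{t=t_1,2t_1,4t_1,\dots}t^p|S_t|\Big).
\]
If $S_{t_1}$ is empty, then $\W_\infty\le C_At_1$.
\end{proposition}

We first prove a dual statement. For a Lipschitz function $f$, let $D_tf(x)$ be the essential supremum of $|\nabla f|$ on $B(x,t)$.

\begin{lemma}[Coupling with a variable range]\label{lem:hall}
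For every $A\ge1$ there is $\eta\in(0,1/2]$ with the following property. If $\sigma:M\to(0,\infty)$ is $\eta$-Lipschitz and
\[
(\mu-1)(f)\le A\int\sigma(x)D_{\sigma(x)}f(x)\,dx
\]
for all Lipschitz $f$, then $\W_p\le C_A\|\sigma\|_p$ for all $p\in[1,\infty]$.
\end{lemma}

\begin{proof}
The function $\tau=\sigma/(2\eta)$ is $\frac12$-Lipschitz. Let $d_\tau$ be the length metric with line element $ds/\tau$. As $\log\tau$ is $\frac12$-Lipschitz for $d_\tau$, concentric $d_\tau$-balls of radii $1$ and $6$ have comparable volumes. Moreover $B(x,\tau(x))$ lies in the $d_\tau$-ball of radius $2$ about $x$.

Let $U$ be a nonempty closed set and $U'=\{d_\tau(\cdot,U)<3\}$. We show that $\mu(U)\le|U'|$, and we may assume $U'\ne M$. Put $\zeta=d_\tau(\cdot,M\setminus U')$ and $f=\min\{1,(\zeta-2)_+\}$. Then $f=1$ on $U$ and $\tau D_\tau f\le2$. Also $D_\tau f$ vanishes at $d_\tau$-distance more than $4$ from $\{\zeta=1\}$. Take a maximal $2$-separated subset of $\{\zeta=1\}$. The open unit $d_\tau$-balls about its points are disjoint and lie in $\{0<\zeta<2\}$, while the balls of radius $6$ cover $\{D_\tau f\ne0\}$. For small $\eta$ we obtain
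\[
\mu(U)\le\int f+2A\eta\int\tau D_\tau f\le|\{\zeta>2\}|+CA\eta\,|\{0<\zeta<2\}|\le|U'|.
\]
By the marriage theorem for measures (Strassen's theorem), some coupling of $1$ and $\mu$ is supported in $\{d_\tau\le3\}$. On this set $|x-y|\le C\tau(x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transport}]
Suppose that $\sigma\le CL$ is positive and $\frac12$-Lipschitz, and that $e(x,\sigma(x))\le CA\sigma(x)$ for all $x$. Fubini's theorem gives
\[
(\mu-1)(f)=\int\nabla h\cdot\nabla f\le C\int\sigma(x)^{-d}\int_{B(x,\sigma(x))}|\nabla h||\nabla f|\ dx\le CA\int\sigma D_\sigma f.
\]
So Lemma \ref{lem:hall} applies if $\sigma$ is $\eta$-Lipschitz, with $\eta=\eta(A)$. The choice $\sigma=t_1$ proves the last assertion.

For the first, let $S_t'=\{e(\cdot,t)>2^{d+1}At\}$ and
\[
\sigma(x)=\max\Big\{t_1,\ \sup_{t=t_1,2t_1,\dots}\ \sup_{y\in S_t'}\,(2t-\eta|x-y|)\Big\}.
\]
Since $\int|\nabla h|\le CnL$, we have $\sigma\le CL$. If $t$ is the first level with $t\ge\sigma(x)$, then $x\notin S_t'$, so $e(x,\sigma(x))\le CA\sigma(x)$. Finally, $y\in S_t'$ implies $B(y,t)\subset S_{2t}$. By Vitali's covering lemma, the $2t/\eta$-neighborhood of $S_t'$ has volume at most $C_A|S_{2t}|$. This gives the required bound on $\|\sigma\|_p^p$.
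\end{proof}

We also need a weaker local quantity. For $R\le R_*$, let $\mathcal T(x,R)$ be the set of smooth functions $\phi$ with compact support in $B(x,R)$ such that $|\phi|+R|\nabla\phi|+R^2|\nabla^2\phi|\le1$. Put
\[
[\nu]_{x,R}=R^{1-d}\sup_{\phi\in\mathcal T(x,R)}\nu(\phi),\qquad a(x,R)=[\mu-1]_{x,R}.
\]
Integration by parts shows that $a(x,R)\le e(x,R)$.

\begin{lemma}[Converse comparison]\label{lem:converse}
There is $\epsilon_0>0$ such that, if $0<t\le R\le R_*$ and $\W_p\le\epsilon_0tR^{d/p}$, then for every $x$ the ball $B(x,R)$ is tame and $a(x,R)\le t$.
\end{lemma}

\begin{proof}
In an optimal coupling of $1$ and $\mu$, the pairs at distance at least $R$ have mass at most $\epsilon_0tR^{d-1}$. Hence $\mu(B(x,R'))\le|B(x,2R')|+R^d$ for $R'\ge R$. Let $\phi\in\mathcal T(x,R)$. Any other pair that contributes to $(\mu-1)(\phi)$ has its first point in $B(x,2R)$. By Hölder's inequality these pairs contribute at most $CR^{-1}R^{d-d/p}\W_p\le C\epsilon_0tR^{d-1}$.
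\end{proof}

Our next task is to bound the volume of the sets $S_t$.

\section{Passing from one scale to the next}\label{sec:scales}

\subsection{The mean-field equation}

In the next two lemmas $R\le R_*$, the function $u$ solves \eqref{eq:mf} in $B(x,R)$, and $\rho=e^{-\beta u}$.

\begin{lemma}[Above the Debye length]\label{lem:screen}
There is $\delta>0$ such that, if $0<t\le\delta R$ and $R^{-d}\int_{B(x,R)}|\nabla u|\le2t$, then $|\nabla u|\le Ct/(R\sqrt\beta)$ on $B(x,R/2)$.
\end{lemma}

\begin{proof}
By Bochner's formula, $w=|\nabla u|^2$ satisfies
\[
\tfrac12\Delta w\ge\tfrac1d(1-\rho)^2+\beta\rho w-CL^{-2}w.
\]
The mean value inequality for subsolutions with exponent $1/2$ \cite[Theorem 9.20]{GT} gives $w\le Ct^2$ on $B(x,3R/4)$. Let $y\in B(x,R/2)$. For large $C'$, the maximum of $w-C't^2R^{-2}|y-\cdot|^2$ on $\overline{B(y,R/4)}$ is attained at an interior point $z$. There $\Delta w\le Ct^2/R^2$, so $(1-\rho)^2+\beta\rho w\le Ct^2/R^2$ at $z$. For small $\delta$ this forces $\rho(z)\ge1/2$, and then $w(y)\le w(z)\le Ct^2/(\beta R^2)$.
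\end{proof}

Fix $K\ge2$ so large that, when $\beta R^2\ge K^2$, the conclusion implies $(R/2)^{-d}\int_{B(x,R/2)}|\nabla u|\le t/4$.

\begin{lemma}[Below the Debye length]\label{lem:density}
After decreasing $\delta$, the following holds. If $\beta R^2\le K^2$, $0<t\le\delta R$ and $[\rho-1]_{x,R}\le2t$, then $|\rho-1|\le C_3t/R\le1/2$ on $B(x,R/2)$.
\end{lemma}

\begin{proof}
Put $\theta=t/R$, rescale the ball to radius $1$, and write $B_\ell=B(x,\ell)$. Then $v=\log\rho$ solves $\Delta v=b(e^v-1)$ with $0\le b\le K^2$. We have $\Delta\rho\ge-b\rho$ and $\rho(B_{0.9})\le C$, so $\rho\le C$ on $B_{0.8}$. Thus $v\le C$ and $|\Delta v|\le C$ there. For small $\delta$, the hypothesis also gives $v\ge-1$ somewhere in $B_{0.5}$. Harnack's inequality for $C-v$ then gives $|v|\le C$ on $B_{0.7}$. On that ball, therefore, $|\rho-1|\asymp|v|$ and $|\Delta v|\le C|v|$.

Let $y$ maximize $\ell(y)^{d+2}|v(y)|$ on $B_{0.7}$, where $\ell(y)=0.7-|x-y|$. We may assume $v(y)\ne0$, and we write $\ell=\ell(y)$. On $B(y,\ell/2)$ we have $|v|\le2^{d+2}|v(y)|$. By the interior gradient estimate, $v/v(y)\ge1/2$ on $B(y,c\ell)$. Testing $\rho-1$ against a bump of height $c'\ell^2$ on this ball gives $\ell^{d+2}|v(y)|\le C\theta$. Hence $|v|\le C\theta$ on $B_{0.5}$.
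\end{proof}

We also take $\delta\le1/8$ so small that $a(x,R)>\delta R$ whenever $B(x,R)$ contains no particle. Fix $\kappa\in(0,1/4)$ such that the conclusion of Lemma \ref{lem:density} implies
\begin{equation}\label{eq:kappa}
[\rho-1]_{x,\kappa R}\le C\kappa t\le\sqrt\kappa\,t/2.
\end{equation}
Let $R_0$ be the largest of $R_*,R_*/2,R_*/4,\dots$ that does not exceed $K\lambda$. Then $R_0\asymp\lambda$. The \emph{scales} are
\[
R_*,\ R_*/2,\ \dots,\ R_0,\ \kappa R_0,\ \kappa^2R_0,\ \dots
\]
If $C_1$ is large, testing against bumps shows that, for any scale $R$,
\begin{equation}\label{eq:tame}
a(x,R')\le R'\text{ for all scales }R'\ge R\quad\Longrightarrow\quad B(x,R)\text{ is tame.}
\end{equation}

\subsection{The probability that a step fails}

Given $x$, let $\varphi_R$ be a smooth radial cutoff, equal to $1$ on $B(x,R/3)$ and supported in $B(x,R/2)$, with $|\nabla^j\varphi_R|\le CR^{-j}$. For a vector field $E$ on $B(x,R)$, extended by zero, put $e_E(z,\ell)=\ell^{-d}\int_{B(z,\ell)}|E|$.

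We define five ways in which $x$ can \emph{fail} at a pair $(t,R)$. Except in the first, $R$ is a scale.
\begin{enumerate}
\item[(F0)] $R=2R_*$ and $e(x,R_*)>t/2$.
\item[(F1)] $R>R_0$, the ball $B(x,R)$ is tame, $e(x,R)\le t$ and $e(x,R/2)>t/2$.
\end{enumerate}
In the other three, $B(x,R)$ is tame, $a(x,R)\le t$, and moreover the following holds, where $C_4$ is a large constant.
\begin{enumerate}
\item[(F2)] $d\ge3$, $R\le R_0$ and $a(x,\kappa R)>\sqrt\kappa\,t$.
\item[(F3)] $2<p<\infty$, $p\le p_*$, $R=R_0$, and $E=\nabla G(\varphi_R(\mu-1))$ satisfies
\[
\sum_{\ell=1,2,4,\dots}\ell^p\,|\{e_E(\cdot,\ell)>\ell\}|>C_4t^pR^d.
\]
\item[(F4)] $d=2$, $R=R_0$, and $(\mu-1)(f)>C_4t\int D_tf$ for some Lipschitz $f$ supported in $B(x,R/2)$.
\end{enumerate}

\begin{proposition}[Simultaneous failures]\label{prop:fail}
There is $C_5$ with the following property. Fix one of the five types and suppose that
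\begin{equation}\label{eq:adm}
C_5\big(\sqrt{\Lambda(k,R)}+R^{-1/4}\big)\le t\le\delta R.
\end{equation}
For {\rm(F4)}, suppose also that $t\ge C_5(\log\lambda)^{3/4}$. Then the centers of $k$ given disjoint balls of radius $R$ all fail at $(t,R)$ with probability at most $e^{-ckJ(t,R)}$.
\end{proposition}

We use two known results. The first is Talagrand's inequality for a Poisson process $\Pi$ of finite intensity $\rho$, due to Reynaud-Bouret \cite{RB}. Let $Z=\sup_f|(\Pi-\rho)(f)|$, over a countable or uniformly separable class of functions with $|f|\le b$ and $\rho(f^2)\le\sigma^2$. Then for $y>0$,
\begin{equation}\label{eq:talagrand}
Z\le2\EE Z+C\sigma\sqrt y+Cby\quad\text{with probability at least }1-e^{-y}.
\end{equation}
The second is the theorem of Leighton and Shor \cite{LS}: the empirical measure of $m$ independent uniform points in the unit square is within $W_\infty$-distance $Cm^{-1/2}(\log m)^{3/4}$ of the uniform measure, with probability at least $1-Cm^{-2}$.

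\begin{proof}[Proof of Proposition \ref{prop:fail}]
For (F0) we have $k\le C$ and $\Lambda\ge ct_0^2$, so Corollary \ref{cor:global} applies. In the other cases let $F$ be the union of the balls. By \eqref{eq:light}, at the price of a factor $2$, it suffices to bound the $\PP^0$-probability that $\LL$ holds and all the centers fail. We may assume $1\le N\le C_2V$. Let $\rho$ and $u$ be given by Proposition \ref{prop:comparison}.

\emph{Type} (F1). Here $R>K\lambda$, so $s=1$ and $\beta R^2\ge K^2$. Suppose that one of the balls had $R^{-d}\int_{B(x,R)}|\nabla(h-u)|\le2^{-d-2}t$. Lemma \ref{lem:screen} would give $e(x,R/2)\le t/4+t/4$, so $x$ would not fail. Thus failure of all the centers implies $\int_F|\nabla G(\mu_1-\rho)|\ge cVt$. By \eqref{eq:L1}, $\En(P_1(\mu_1-\rho))\ge cVt^2$. The probability is at most $2\exp(C\Xi-c\beta Vt^2)$, which is enough by \eqref{eq:adm}.

\emph{Reduction of the other types to a Poisson process.} Condition \eqref{eq:adm} forces $R$ to be large. Hence $\lambda>1$, $\beta R^2\le K^2$ and $J(t,R)\asymp y$, where $y=t^2R^{d-2}$. The law of $N$ independent points with density $\rho/N$ is at most $e\sqrt N$ times the Poisson law of intensity $\rho$. So we may replace $\mu_1$ by this Poisson process, losing in total a factor
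\[
2e^{C\Xi}\,e\sqrt N\le\exp\big(CkR^{d-2}(\Lambda+R^{-1/2})\big)\le\exp(Cky/C_5^2).
\]
Weaken tameness to $\mu(B(x,R))\le C_1R^d$. Since $\mu=\mu_1$ on $F$, the events in different balls are then independent. It suffices to bound the probability of each by $e^{-cy}$, with $c$ independent of $C_5$.

Consider one ball $B=B(x,R)$. If $\rho(B)>2C_1R^d$, then $\mu(B)\le C_1R^d$ has probability at most $e^{-cR^d}\le e^{-cy}$. Suppose next that $\rho(B)\le2C_1R^d$ and $[\rho-1]_{x,R}>2t$. Then $a(x,R)\le t$ implies $(\mu-\rho)(\phi)<-tR^{d-1}$ for a fixed $\phi\in\mathcal T(x,R)$, and Bernstein's inequality gives $e^{-cy}$. In the remaining case, Lemma \ref{lem:density} gives
\begin{equation}\label{eq:flat}
|\rho-1|\le C_3t/R\le1/2\quad\text{on }B(x,R/2).
\end{equation}
We assume this from now on, and $\mu$ denotes the Poisson process.

\emph{Type} (F2). Let $B'=B(x,\kappa R)$, $\nu=\one_{B'}(\mu-\rho)$ and $Z=[\nu]_{x,\kappa R}$. Writing $\phi=-G\Delta\phi+\frac1n\int\phi$, we find
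\[
R^{d-1}Z\le CR^{-2}\int_{B'}|G\nu|+C|\nu(B')|.
\]
For $z\in B'$ we have $\EE|G\nu(z)|\le C+C(\int_{1\le|z-z'|\le R}G(z,z')^2dz')^{1/2}\le CR^{1/2}$. Also $\EE|\nu(B')|\le CR^{d/2}$. So $\EE Z\le CR^{-1/2}$. Apply \eqref{eq:talagrand} with $b=CR^{1-d}$, $\sigma^2=CR^{2-d}$, and $cy$ in place of $y$. For small $c$ and large $C_5$ it gives $Z\le\sqrt\kappa\,t/2$ with probability at least $1-e^{-cy}$. We conclude by \eqref{eq:kappa}.

\emph{Type} (F3). For integrable vector fields on $B$, define
\[
\|E\|_{(1)}=\big\|\sup_{\ell\ge1}e_E(\cdot,\ell)\big\|_p,\qquad \|E\|_{(2)}=\sup_S|S|^{-\frac1d}\int_S|E|,\qquad \|E\|=\inf_{E=E_1+E_2}\Big(\frac{\|E_1\|_{(1)}}{tR^{d/p}}+\frac{\|E_2\|_{(2)}}y\Big).
\]
For fixed parameters the last norm is equivalent to that of $L^1(B)$, so it is the supremum of countably many linear functionals. Hence \eqref{eq:talagrand} applies to $Z=\|E'\|$, where $E'=\nabla G(\varphi_R(\mu-\rho))$.

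As $\|\nabla G\delta_z\|_{(2)}\le C$, we may take $b=C/y$. Since $p\le p_*$, the maximal inequality and the Hardy--Littlewood--Sobolev inequality give $\|\nabla G(\varphi_Rg\rho)\|_{(1)}\le CR^{1-d/2+d/p}\rho(g^2)^{1/2}$ for all $g$. By duality we may take $\sigma=C/\sqrt y$.

To bound $\EE Z$, consider $e_{E'}(z,1)$. The sources in $B(z,2)$ contribute at most $C(\mu+\rho)(B(z,2)\cap B(x,R/2))$. For the other sources the kernel is bounded, and the integral of its square is at most $Ct_0^2$. Bernstein's inequality gives $\EE\,e_{E'}(z,1)^p\le Ct_0^p$. The maximal inequality, applied to $e_{E'}(\cdot,1)$, then gives $\EE Z\le Ct_0/t\le C$.

By \eqref{eq:flat}, $|E-E'|\le Ct$. Thus, with probability at least $1-e^{-y}$, we can write $E=E_1+E_2$ with $\|E_1\|_{(1)}\le CtR^{d/p}$ and $\|E_2\|_{(2)}\le Cy$. The first bound gives $\sum_\ell\ell^p|\{e_{E_1}(\cdot,\ell)>\ell/2\}|\le Ct^pR^d$. By the second, the set $\{e_{E_2}(\cdot,\ell)>\ell/2\}$ is empty unless $\ell\le Cy^{1/d}$, and its volume is at most
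\[
\frac C\ell\int_{|E_2|>c\ell}|E_2|\le C(y/\ell)^{d/(d-1)}.
\]
Since $p>d/(d-1)$, these sets contribute at most $Cy^{1+p/d}=Ct^pR^d(t/R)^{2+2p/d-p}$. This is at most $Ct^pR^d$ because $p\le p_*$.

\emph{Type} (F4). Let $Z$ be the supremum of $|(\mu-\rho)(f)|$ over Lipschitz $f$ supported in $B(x,R/2)$ with $\int D_tf\le1$. By the Sobolev inequality these functions satisfy $\|f\|_2\le C$, and so $\|f\|_1\le CR$. They also satisfy $\|\nabla f\|_\infty\le Ct^{-2}$. Averaging over a ball of radius $t$ then gives $\|f\|_\infty\le C/t$. By \eqref{eq:flat}, $|(\rho-1)(f)|\le Ct$. In view of \eqref{eq:talagrand} with $y=t^2$, it remains to show that $\EE Z\le Ct$.

By Jensen's inequality, adding an independent centered Poisson process increases $\EE Z$. So we may assume that, in normal coordinates, $\rho$ is a constant multiple of Lebesgue measure on a square of side $R$, with total mass $\bar m\asymp R^2$. Let $m$ be the number of points. By the Leighton--Shor theorem and the lower bound on $t$, outside an event of probability $CR^{-4}$ we can couple $\mu$ and $(m/\bar m)\rho$ at distance less than $t$. Then $Z\le Ct+CR|m/\bar m-1|$, and the last term has bounded mean. On the exceptional event we use $Z\le C(m+\bar m)$ and the Cauchy--Schwarz inequality. Hence $\EE Z\le Ct$.
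\end{proof}

\begin{corollary}[Volume of the failing set]\label{cor:volume}
Fix one of the types {\rm(F0)--(F3)} and let $q\ge1$. Assume \eqref{eq:adm} if $d\ge3$, and $Ct_0\le t\le\delta R$ if $d=2$. With probability at least $1-e^{-q}$, the set of points that fail at $(t,R)$ has volume at most
\[
\Theta(t,R)=n\exp(-c_1t^2R^{d-2})+\frac{CqR^d}{J(t,R)}\one_{J(t,R)\le Cq},
\]
where $c_1>0$ is a small constant.
\end{corollary}

\begin{proof}
We may assume $\Theta<n$. Let $k=\lceil\Theta/(C'R^d)\rceil$, where $C'R^d\ge2\sup_x|B(x,2R)|$. If $d=2$ then $\Lambda(k,R)\le t_0^2+C+c_1t^2$, so \eqref{eq:adm} holds for small $c_1$. Suppose that the failing set has volume more than $\Theta$. Choosing points one at a time, we see that the $k$-tuples of failing points with disjoint balls have measure at least $(\Theta/2)^k$. By Proposition \ref{prop:fail} and Markov's inequality, this has probability at most $(2n/\Theta)^ke^{-ckJ}\le e^{-ckJ/2}$. The last quantity is at most $e^{-q}$ if the constant $C$ in $\Theta$ is large.
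\end{proof}

\subsection{Descent through the scales}

Let $t$ be a level with $Ct_0\le t\le\delta R_*$. Let $R(t)\asymp\max\{t,\lambda\}$ be the smallest scale that is at least $\max\{R_0,t/\delta\}$. The \emph{large tests} of level $t$ are the pairs
\[
(tR/R(t),\,R),\qquad R=2R(t),4R(t),\dots,2R_*,
\]
of type (F1) or (F0). If $d\ge3$, the \emph{small tests} of level $t$ are the pairs $(\tau_R,R)$ of type (F2), where $R$ runs over the scales in $[t/\delta,R_0]$ and
\[
\tau_R=t\max\{(R/R_0)^\gamma,(t/R)^\gamma\}.
\]
The constant $\gamma\in(0,\frac1{2d}]$ will be chosen in terms of $p$. All these pairs satisfy the hypotheses of Corollary \ref{cor:volume}. A point \emph{passes} a test if it does not fail at that pair.

\begin{lemma}[Descent]\label{lem:descent}
Suppose that $x$ passes the large tests of level $t$.
\begin{enumerate}
\item[(a)] The ball $B(x,R(t))$ is tame, $e(x,R(t))\le t$, and $|\nabla G((1-\varphi_{R(t)})(\mu-1))|\le Ct$ on $B(x,R(t)/4)$.
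\item[(b)] If $t>\delta R_0$, or if $d\ge3$ and $x$ also passes the small tests of level $t$, then $e(x,t)\le Ct$.
\end{enumerate}
\end{lemma}

\begin{proof}
Downward induction, using \eqref{eq:tame}, shows that $e(x,R)\le tR/R(t)$ and that $B(x,R)$ is tame for every scale $R\ge R(t)$. Now let $R=R(t)$, and subtract from $h$ its mean on $B(x,R)$. We have
\[
(1-\varphi_R)(\mu-1)=-\Delta((1-\varphi_R)h)-2\nabla\varphi_R\cdot\nabla h-h\Delta\varphi_R.
\]
The first term creates no field in $B(x,R/3)$. The others are supported outside that ball, and by the Poincaré inequality their $L^1$ norm is at most $CtR^{d-1}$. This proves (a).

If $t>\delta R_0$ then $R(t)\asymp t$, and (b) follows. Otherwise $R(t)=R_0$. Since $\tau_{R_0}=t$ and $\sqrt\kappa\,\tau_R\le\tau_{\kappa R}$, induction gives tameness and $a(x,R)\le\tau_R$ for all scales $R\in[t/\delta,R_0]$. Let $R_1\asymp t$ be the smallest of them, and decompose $\mu-1$ according to
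\[
1=\varphi_{R_1}+\sum_{R_1<R\le R_0}(\varphi_R-\varphi_{\kappa R})+(1-\varphi_{R_0}).
\]
For $z\in B(x,R_1/4)$, each component of $(\varphi_R-\varphi_{\kappa R})\nabla_zG(z,\cdot)$ belongs to $CR^{1-d}\mathcal T(x,R)$. So the middle terms create at $z$ a field of size at most $C\sum_R\tau_R\le Ct$. The last term is covered by (a). By tameness, the field of the first term has $L^1$ norm at most $CR_1^{d+1}$ on $B(x,R_1/4)$. As $t\le R_1/4$, we get $e(x,t)\le Ct$.
\end{proof}

It remains to add up the contributions of the points that fail a test.

\section{Proof of the concentration inequality}\label{sec:upper}

Put $w=L^{1+d/p}r$ and $q=I_p(r)$. In our units,
\begin{equation}\label{eq:q}
q=\min\{J(t,R):\ 0<t\le R\le L,\ tR^{d/p}=w\}.
\end{equation}
We record three consequences. First, if $A\ge1$ and $Ar\le1$, then
\begin{equation}\label{eq:doubling}
A^2I_p(r)\le I_p(Ar)\le A^{d+2}I_p(r).
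\end{equation}
For the left inequality divide $t$ by $A$, and for the right one replace $R$ by $\min\{AR,L\}$. Second, as $I_p$ is strictly increasing,
\begin{equation}\label{eq:budget}
t\le R\le L\ \text{ and }\ J(t,R)\le q\quad\Longrightarrow\quad tR^{d/p}\le w.
\end{equation}
Third, $I_p(r_p)\ge c\log n$. For $p=\infty$ this follows from $q=w^d+\beta w^{d+2}$. For $p<\infty$ and $r=r_p$, the constraint reads $t=t_0(L/R)^{d/p}$. If $R\le\sqrt L$, then $J\ge t^2\ge L^{d/p}$. Otherwise $J\ge t_0^2R^{d-2}(1+\beta L)\ge c\log n$, because $\beta\ge L^{-1/2}$ or $\lambda\ge L^{1/4}$.

\begin{proof}[Proof of the upper bound in \eqref{eq:main}]
By \eqref{eq:doubling} it suffices to show that $\PP(\W_p>Cw)\le e^{-cq}$ when $C_0r_p\le r\le c$, for a large constant $C_0$. Then $q\ge cC_0^2\log n$, so union bounds over polynomially many events are harmless. We use the sets $S_t$ of Proposition \ref{prop:transport} with a large constant $A$. They are empty for $t>\delta R_*$, because $\int|\nabla h|\le CnL$.

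\emph{The case $2<p<\infty$.} Let $t_1\asymp t_0$ be a power of two with $t_1/t_0$ large, and consider the dyadic levels $t\in[t_1,\delta R_*]$. With probability at least $1-e^{-q/2}$, the bound of Corollary \ref{cor:volume} holds for all their tests and, if $p\le p_*$, for (F3) at all the pairs $(t,R_0)$ with $t\le\delta R_0$. We work on this event. As $nt_1^p\le Cw^p$, we must show that $\sum_tt^p|S_t|\le Cw^p$.

Put $b=\beta+L^{-2}$, and define $t_*\le L$ by $J(t_*,\max\{t_*,\lambda\})=q$. Let $Y_t$ be the volume of the set of points that fail a large test of level $t$ or, when applicable, fail (F3) at $(t,R_0)$. Summing over $R$ gives
\[
Y_t\le Cne^{-ct^2}+\frac{Cq}{bt^2}\one_{t\le Ct_*}.
\]
Since $p>2$ and $\beta+\lambda^{-2}\le2b$, it follows from \eqref{eq:budget} that
\begin{equation}\label{eq:large}
\frac{qt_*^{p-2}}b\le2t_*^p\max\{t_*,\lambda\}^d\le2w^p,\qquad\text{and so}\qquad\sum_tt^pY_t\le Cw^p.
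\end{equation}
By Lemma \ref{lem:descent}(b), this settles the levels $t>\delta R_0$. If there are other levels, then $\lambda>1$ and $b\le2\lambda^{-2}$. We treat them in two ways.

Suppose that $p\le p_*$. Let $T(x)$ be the least level $t\le\delta R_0$ at which $x$ passes the large tests and (F3), and put $T(x)=R_0$ if there is none. By \eqref{eq:large}, $\int T^p\le Cw^p$. Let $E=\nabla G(\varphi_{R_0}(\mu-1))$, with the cutoff centered at $x$. If $T(x)\le t\le\delta R_0$, Lemma \ref{lem:descent}(a) shows that $S_t\cap B(x,R_0/8)\subset\{e_E(\cdot,t)>t\}$. Using the trivial bound for the levels $t<T(x)$, we obtain
\[
\sum_{t\le\delta R_0}t^p\,|S_t\cap B(x,R_0/8)|\le CT(x)^pR_0^d.
\]
Integration in $x$ gives $\sum_{t\le\delta R_0}t^p|S_t|\le Cw^p$.

Suppose that $p>p_*$, so that $d\ge3$. Choose $\gamma$ with $2+2\gamma<p(d-2-2\gamma)/d$. By Lemma \ref{lem:descent}(b) it suffices to bound the sum of $t^p\Theta(\tau_R,R)$ over the small tests of all levels. With $j=R/t\ge1$ we have
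\[
J(\tau_R,R)\ge\tau_R^2R^{d-2}\ge t^dj^{d-2-2\gamma}.
\]
For a given $t$, each dyadic range of $j$ contains at most one test. The exponential terms of $\Theta$ therefore contribute at most $Cn$. The other terms contribute at most $Cqt^pj^{2+2\gamma}$ each, and only if $t^dj^{d-2-2\gamma}\le Cq$ and $tj\le C\lambda$. Summing first over $t$ and then over dyadic $j$, we get at most $Cq\min\{q^{1/d},\lambda\}^p$. If $q\le\lambda^d$, this is at most $Cw^p$ by \eqref{eq:budget} with $t=R=(q/2)^{1/d}$. If $q>\lambda^d$, then $t_*\ge c\lambda$, so $q\lambda^p\le Cqt_*^{p-2}/b\le Cw^p$.

\emph{The case $p\le2$.} If $\beta L^2\le1$, fix a finite $p'\in(2,p_*]$. Then $W_p\le W_{p'}$ and $I_{p'}(r)\ge nr^2\ge I_p(r)/2$, so the previous case applies. If $\beta L^2\ge1$, we use Peyre's inequality \cite[Theorem 1]{Pe}: the quadratic transport distance from $1$ to a measure $\nu$ of the same mass is at most $2\En(\nu)^{1/2}$. It gives $\W_2\le C\sqrt n+2\En(P_1\mu)^{1/2}$, and we conclude by \eqref{eq:global} and $W_p\le W_2$.

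\emph{The case $p=\infty$.} We use the single level $t=w$, for which $q=J(t,t)$. Each of its tests $(\tau,R)$ satisfies \eqref{eq:adm} with $k=1$. Indeed, for $d=2$ we have $\Lambda(1,R)\le1+\log R\le C+\log\tau+\log\lambda$, and $\tau\ge cC_0t_0$. Each test also has $J(\tau,R)\ge cq$. By Proposition \ref{prop:fail}, a given point passes all the tests with probability at least $1-e^{-cq}$.

If $d\ge3$ or $t>\delta R_0$, Lemma \ref{lem:descent}(b) gives $\EE|S_t|\le ne^{-cq}$. So, with probability at least $1-e^{-c'q}$, the set $S_t$ contains no ball of radius $t/2$. Then $e(x,t/2)\le Ct$ for every $x$, and Proposition \ref{prop:transport} gives $\W_\infty\le Ct$.

Finally let $d=2$ and $t\le\delta R_0$. Take a partition of unity $(\chi_j)$ with $\chi_j$ supported in $B(z_j,R_0/2)$ and $|\nabla\chi_j|\le C/R_0$, such that the balls $B(z_j,3R_0)$ have bounded overlap. Since $t\ge C_0(\log\lambda)^{3/4}$, with probability at least $1-e^{-cq}$ all the $z_j$ pass the large tests and (F4) at $(t,R_0)$. Let $f$ be Lipschitz, with mean $f_j$ on $B(z_j,R_0)$. The Poincaré inequality gives
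\begin{equation}\label{eq:cut}
\int D_t(\chi_j(f-f_j))\le C\int_{B(z_j,R_0)}\Big(D_tf+\frac{|f-f_j|}{R_0}\Big)\le C\int_{B(z_j,R_0)}D_tf.
\end{equation}
With $\bar f=\sum_j\chi_jf_j$, it follows that $(\mu-1)(f-\bar f)\le Ct\int D_tf$. The Poincaré inequality also gives $|\nabla\bar f|\le CR_0^{-2}\int_{B(z_j,3R_0)}|\nabla f|$ on $B(z_j,R_0/2)$. As $e(z_j,R_0)\le t$, we get $(\mu-1)(\bar f)=\int\nabla h\cdot\nabla\bar f\le Ct\int|\nabla f|$. Lemma \ref{lem:hall} with $\sigma=t$ gives $\W_\infty\le Ct$.
\end{proof}

\section{Proof of the lower bounds and of the exact constant}\label{sec:lower}

We shall use the entropy inequality
\begin{equation}\label{eq:entropy}
Q(\mathcal A)\log\frac1{P(\mathcal A)}\le D(Q\|P)+\log2,
\end{equation}
valid for any probability measures $P,Q$ and any event $\mathcal A$.

\subsection{Lower bound on the tail}

\begin{lemma}[Creating a local deviation]\label{lem:create}
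There is $\delta'\in(0,\delta]$ with the following property. Let $1\le R\le R_*$ and $C(1+\sqrt{\Lambda(1,R)})\le t\le\delta'R$. Mark the particles with $F=B(x,R)$. Then every event $\mathcal U$ determined by $\mu_0$ satisfies
\[
\PP(\mathcal U\cap\{a(x,R)>t\})\ge e^{-CJ(t,R)}\,\PP(\mathcal U\cap\LL)^2.
\]
\end{lemma}

\begin{proof}
By Jensen's inequality it suffices to show that $\PP^0(a(x,R)>t)\ge e^{-CJ(t,R)}\PP^0(\LL)^2$. This is clear if $N=0$ or $N>C_2R^d$. Otherwise let $\rho$ be as in Proposition \ref{prop:comparison}. We claim that there are $\phi\in\mathcal T(x,R)$ and $g$ supported in $F$ with
\[
\rho(g)=0,\qquad|g|\le Ct/R\le\tfrac12,\qquad((1+g)\rho-1)(\phi)\ge2tR^{d-1}.
\]
If $[\rho-1]_{x,R}>2t$, take $g=0$. If not, take nonnegative $\phi_1,\phi_2\in\mathcal T(x,R)$ with disjoint supports $U_1,U_2$ and $\int\phi_i\ge cR^d$. For small $\delta'$ we have $\rho(\phi_i)\asymp\rho(U_i)\asymp R^d$. Then $\phi=\phi_1$ and $g=C'\frac tR\big(\one_{U_1}-\frac{\rho(U_1)}{\rho(U_2)}\one_{U_2}\big)$ work for a large constant $C'$.

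We have $\rho((1+g)\log(1+g))\le\rho(g^2)\le Ct^2R^{d-2}$. By the Poincaré inequality and Proposition \ref{prop:comparison}(a), $\beta\En(g\rho)\le C\beta R^2\int g^2\rho^2\le CJ(t,R)$. So the law $Q$ of part (c) has $D(Q\|\PP^0)\le CJ(t,R)-\log\PP^0(\LL)$. Under $Q$ the variance of $\mu(\phi)$ is at most $C_2R^d$, so $Q(a(x,R)>t)\ge1/2$ by Chebyshev's inequality. Now apply \eqref{eq:entropy}.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:main}]
Let $C_0r_p\le r\le c$, and let $(t',R')$ attain the minimum in \eqref{eq:q}. Put $R=\min\{AR',R_*\}$, with $A$ a large constant, and define $t$ by $\epsilon_0tR^{d/p}=w$. Then $R\asymp R'$ and $J(t,R)\le Cq$. Also $t\le\delta'R$: this holds because $A$ is large if $R=AR'$, and because $r$ is small if $R=R_*$.

The lower bound on $t$ in Lemma \ref{lem:create} holds for large $C_0$. Indeed, if $p<\infty$ then $t\ge C_0t_0(L/R)^{d/p}$. If $p=\infty$ then $t\ge w\ge C_0$ and $R\le Aw$, so $\Lambda(1,R)\le1+\log(At)$. Lemmas \ref{lem:converse} and \ref{lem:create}, together with \eqref{eq:light}, give
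\[
\PP(\W_p>w)\ge\PP(a(x,R)>t)\ge\tfrac14e^{-Cq}\,\PP(\W_p\le w)^2.
\]
Hence $\PP(\W_p>w)\ge e^{-Cq}/16$, which is enough because $q\ge1$.
\end{proof}

\subsection{Lower bound on the typical distance}

\begin{proof}[Proof of \eqref{eq:typical}]
Half of the volume is always at distance at least $c$ from the particles, so $\W_p\ge cn^{1/p}$. It remains to account for the logarithmic terms in $r_p$.

\emph{The largest local deviation.} Let $p=\infty$,
\[
t=\epsilon\min\{(\log n)^{1/d},(\log n/\beta)^{1/(d+2)}\},\qquad R=t/\delta'.
\]
We may assume that $t$ exceeds a large constant. For small $\epsilon$, Lemma \ref{lem:create} applies with $e^{-CJ(t,R)}\ge n^{-1/2}$. Take $m\ge cn/R^d$ disjoint balls $B_j=B(z_j,R)$, and call $B_j$ bad for a measure $\nu$ if $[\nu-1]_{z_j,R}>t$. Mark the particles with $F=B_j$. Let $\mathcal U_j$ be the event that $N\le C_2R^d$ and at most $C_2R^d$ of the balls are bad for $\mu_0$.

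The measures $\mu$ and $\mu_0$ differ in at most $N$ balls. So, by Lemma \ref{lem:converse}, $\{\W_\infty\le\epsilon_0t\}\cap\LL\subset\mathcal U_j$. For the same reason, on $\mathcal U_j$ the number $X$ of balls that are bad for $\mu$ is at most $2C_2R^d$. Lemma \ref{lem:create} and \eqref{eq:light} give
\[
\frac m{4\sqrt n}\,\PP(\W_\infty\le\epsilon_0t)^2\le\sum_j\PP(B_j\text{ is bad for }\mu,\ X\le2C_2R^d)\le2C_2R^d.
\]
Since $R^d\le C\log n$, we get $\PP(\W_\infty\le\epsilon_0t)\le Cn^{-1/5}$.

\emph{The matching terms.} Let $d=2$. We may assume that $\lambda$ is large. We use the lower bounds of \cite{AKT} and \cite{LS,Sh}: with probability bounded below, the empirical measure of $m$ independent uniform points in the unit square is at $W_1$-distance at least $c(\log m/m)^{1/2}$ from the uniform measure, and likewise at $W_\infty$-distance at least $cm^{-1/2}(\log m)^{3/4}$. The same holds on a flat square torus, which folds onto the square by a Lipschitz map preserving the uniform measures.

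Let $\Pi$ be a Poisson process of intensity $1$ on the torus of side $\ell=\sqrt\lambda$, and put $t=c(\log\ell)^{3/4}$. Apply Kantorovich duality and Lemma \ref{lem:hall} on this torus. They show that, with probability at least $c$, some Lipschitz function $f$ of mean zero satisfies the first of the inequalities
\begin{equation}\label{eq:rough}
(\Pi-1)(f)>c\,\ell^2\sqrt{\log\ell}\ \|\nabla f\|_\infty,\qquad\qquad(\Pi-1)(f)>ct\int D_tf,
\end{equation}
and similarly for the second. Decompose $f$ by a fixed partition of unity into a bounded number of functions, each supported in a square of side $\ell/2$. As in \eqref{eq:cut}, this increases the right sides by at most a constant factor. By translation invariance, and after decreasing $c$, each inequality holds with probability at least $c$ for some $f$ supported in a prescribed square.

A fixed area-preserving chart of $M$, once rescaled, contains at least $cn/\lambda$ disjoint squares of this size. Under the Poisson law their events are independent. So each of the two events occurs in a fixed proportion of the squares, except with probability $Ce^{-cn/\lambda}$. By \eqref{eq:global}, the law of $\mu$ is at most $e\sqrt n\,e^{CJ(t_0,L)}\le\exp(Cn\lambda^{-2}\log\lambda)$ times the Poisson law. As $\lambda$ is large, the exceptional probability for $\mu$ is at most $Ce^{-c'n/\lambda}\le Ce^{-c'\sqrt n}$.

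Outside the exceptional event, adding the normalized functions of the first kind gives $\W_1\ge cn\sqrt{\log\lambda}$. Hence $W_p\ge W_1\ge cr_p$ for finite $p$. A single function of the second kind gives $\W_\infty\ge c(\log\lambda)^{3/4}$, because $\W_\infty\le c't$ implies $(\mu-1)(f)\le Cc't\int D_tf$ for small $c'$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{The exact constant}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
By Kantorovich duality and \eqref{eq:L1},
\[
\W_1\le\int|\nabla h|\le Cn+(n\En(P_1\mu))^{1/2}.
\]
Put $t=Lr$, so that $\beta nt^2=\beta_nr^2$. If $\beta L^2$ is below a small constant, \eqref{eq:half} follows from the second assertion of Corollary \ref{cor:global}. Otherwise $J(t_0,L)\le C\beta nt_0^2$. The event $\W_1\ge n(C't_0+t)$ forces $\En(P_1\mu)\ge n((C'-C)t_0+t)^2$, and \eqref{eq:global} gives \eqref{eq:half} for large $C'$.

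For \eqref{eq:mdp} we return to the original metric. Passing to subsequences, we may assume that $\beta_n/n\to\theta\in[0,\infty]$. We have $v_n\asymp(n+\beta_n)^{-1}$, so the error $J(t_0,L)=(n+\beta_n)r_1^2$ is $o(r^2/v_n)$. If $\theta=\infty$, then $\beta_nv_n(f)$ is at most $\|\nabla f\|_2^2$ and converges to it. Taking for $f$ the distance to a point minus its mean, we see that $\beta_nv_n\to1$. If $\theta<\infty$, then $nv_n(f)\to\langle f,(1+\theta G)^{-1}f\rangle$ uniformly on $\mathcal F$.

\emph{Lower bound.} The elements of $\mathcal F$ that are finite sums of eigenfunctions are dense in $\mathcal F$ for the $H^1$ norm. So, given $\epsilon>0$, one of them satisfies $v_n(f)\ge(1-\epsilon)v_n$ for large $n$. Let
\[
g=\frac{(1+\epsilon)r}{v_n(f)}(n+\beta_nG)^{-1}f.
\]
Then $\|g\|_\infty=O(r)$. Proposition \ref{prop:comparison}(c) with $F=M$ provides a law $Q$ with
\[
D(Q\|\PP_n)\le\frac{1+o(1)}2\langle g,(n+\beta_nG)g\rangle+o\Big(\frac{r^2}{v_n}\Big)=\big((1+\epsilon)^2+o(1)\big)\frac{r^2}{2v_n(f)}.
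\]
Under $Q$, the variable $i_n(f)$ has mean $(1+\epsilon)r$ and variance $O(1/n)=o(r^2)$. Hence $Q(W_1\ge r)\to1$. We apply \eqref{eq:entropy} and let $\epsilon\to0$.

\emph{Upper bound.} If $\theta=\infty$ it follows from \eqref{eq:half}. Let $\theta<\infty$, and let $\mathcal F_\epsilon\subset\mathcal F$ be a finite $\epsilon$-net for the uniform norm. Then $W_1\le\max_{f\in\mathcal F_\epsilon}i_n(f)+Z$, where
\[
Z=\sup\{i_n(f-f'):\ f,f'\in\mathcal F,\ \|f-f'\|_\infty\le\epsilon\}\le2W_1.
\]
Since $\lambda\asymp L$, the computation in Corollary \ref{cor:global} shows that $Z$ has mean $O(r_1)$ under $\pi^{\otimes n}$. Moving one particle changes $Z$ by at most $2\epsilon/n$. The bounded differences inequality and \eqref{eq:global} give $\PP_n(Z>\sqrt\epsilon\,r)\le e^{-cnr^2/\epsilon}$ for large $n$.

Now fix $f\in\mathcal F_\epsilon$, and put $\alpha=r/(nv_n)\to0$ and $s=L^{-2}$. Every smooth $g$ of mean zero satisfies $\frac12\En(P_si_n)\ge\alpha\,i_n(P_sg)-\frac12\alpha^2\|\nabla g\|_2^2$. We insert this into \eqref{eq:global} and expand the resulting product integral to second order:
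\[
\log\EE\,e^{n\alpha\,i_n(f)}\le\frac{n\alpha^2}2\big(\|f-\theta g\|_2^2+\theta\|\nabla g\|_2^2+o(1)\big).
\]
The infimum over $g$ of the sum of the two norms is $\langle f,(1+\theta G)^{-1}f\rangle\le\lim nv_n$. Markov's inequality therefore gives
\[
\log\PP_n\big(i_n(f)\ge(1-\sqrt\epsilon)r\big)\le-\Big(\frac12-\sqrt\epsilon-o(1)\Big)\frac{r^2}{v_n}.
\]
We sum over $\mathcal F_\epsilon$ and let $\epsilon\to0$.
\end{proof}

\end{document}
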